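# The LeadingOnes Game With Bounded Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the guessing game behind the LeadingOnes benchmark with $n$ positions. Afshani et al. (Discrete Applied Mathematics 260 (2019), 28–50) showed that $\Theta(n\log\log n)$ guesses are necessary and sufficient when memory is unlimited. We prove that a player who can store only one guess and its answer needs $\Theta(n^2)$ guesses. This confirms a conjecture of Doerr and Lengler (Algorithmica 80 (2018), 1579–1603). With two stored guesses, the complexity drops to $\Theta(n\log\log n)$. We also determine the trade-off between memory and guesses: with $n\log_2 3-\Delta\ge n+\log_2(n+2)$ bits of memory, where $\Delta\ge0$, the optimal expected number of guesses is $\Theta(n\log\log n+\Delta^{5/2}/\sqrt n)$.

## 1 Introduction

The *LeadingOnes game* is a relative of Mastermind that comes from the theory of evolutionary algorithms. Following custom, we call the player who hides the secret *Carole* and the player who searches for it *Paul*.

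Let $[n]:=\{1,\dots,n\}$ and $[0..n]:=[n]\cup\{0\}$. Carole's secret consists of a string $z\in\{0,1\}^n$ and a permutation $\sigma$ of $[n]$. When Paul guesses $x\in\{0,1\}^n$, she tells him the *score*

$$f(x):=\max\{i\in[0..n]\mid \forall j\le i: x_{\sigma(j)}=z_{\sigma(j)}\}.$$

Paul wins once he guesses $z$. He may use randomness, and the secret is fixed before the game starts. We measure a strategy by its expected number of guesses on the worst secret. Computation is free. Throughout, $n$ is sufficiently large and $\log$ is the binary logarithm.

**Previous Results.** The LeadingOnes function was introduced by Rudolph [Rud97]. The $(1+1)$ evolutionary algorithm optimizes it with $\Theta(n^2)$ guesses [DJW02]. Lehre and Witt [LW12] proved that no algorithm relying only on unbiased mutation is asymptotically faster.

Less restricted strategies do much better. Binary search needs $O(n\log n)$ guesses [DJK+11]. Doerr and Winzen [DW12] improved this to $O(n\log n/\log\log n)$, and remarked without proof that storing $O(\sqrt{\log n})$ guesses suffices for their bound. Afshani, Agrawal, Doerr, Doerr, Larsen, and Mehlhorn [AAD+19] then showed that the optimum without memory restriction is $\Theta(n\log\log n)$.

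The work closest to ours is that of Doerr and Lengler [DL18]. They proved an $\Omega(n^2)$ bound for *elitist* strategies that store one guess, that is, for strategies that must always keep a best guess seen so far. They conjectured that the memory restriction alone forces this bound [DL18, Section 4]. The conjecture is restated as open in [AAD+19]. To our knowledge, no bound beyond $\Omega(n\log\log n)$ was known without the assumption of elitism or of unbiasedness.

Bounds of this kind are delicate, because Paul can write information into his guesses. In two-color Mastermind, for example, one stored guess is asymptotically as good as unlimited memory [DW14].

**Our results.** A *memory of size $\mu$* holds an unordered set of at most $\mu$ earlier guesses with their scores. Paul draws his next guess from a distribution that depends on this set alone. Knowing the set, the new guess, and its score, he then chooses which pairs to keep. We prove the conjecture and determine the complexity for every $\mu$.

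**Theorem 1.** *With a memory of size one, the optimal expected number of guesses is $\Theta(n^2)$. Moreover, for some constant $c>0$, every such strategy finds a uniformly random secret within $cn^2$ guesses with probability at most $e^{-cn}$. With a memory of any size $\mu\ge2$, the optimal expected number of guesses is $\Theta(n\log\log n)$.*

To locate the jump between the two sizes, we count memory in bits. A strategy with *$S$ bits of memory* has at most $2^S$ states. The distribution of the next guess depends only on the state. The distribution of the next state depends only on the state, the guess, and the score. A memory of size one has at most $1+2^n(n+1)$ states, so it fits into $n+\log(n+2)$ bits.

**Theorem 2.** *Let $S\ge n+\log(n+2)$ and $\Delta:=\max\{0,\,n\log3-S\}$. With $S$ bits of memory, the optimal expected number of guesses is*

$$\Theta\Big(n\log\log n+\frac{\Delta^{5/2}}{\sqrt n}\Big).$$

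*The implied constants do not depend on $S$.*

Thus $1.58n$ bits force quadratic time, whereas $1.59n$ bits are asymptotically as good as unlimited memory. Little is lost by the assumption on $S$. Once Paul's coins are fixed, his first $T$ guesses come from a set of at most $T2^S$ strings, so polynomial time requires $S\ge n-O(\log n)$.

The formula has the following explanation. When Paul has determined $\sigma(1),\dots,\sigma(k)$ and the corresponding bits, his useful knowledge is a word in $\{0,1,*\}^n$ with $k$ fixed entries. There are $3^n$ such words, and most have $k\approx2n/3$. A shortage of $\Delta$ bits affects $\Theta(\sqrt{n\Delta})$ values of $k$, and each of them costs $\Theta(\Delta^2/n)$ guesses.

The main obstacle to the lower bound is that a low score can carry about $\log n$ bits, and a non-elitist strategy may exploit them. We overcome it with an encoding by integer partitions (Lemma 9).

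Section 2 relates the game to black-box optimization. Section 3 gives the strategy for a memory of size two. The lower bound and the proof of Theorem 1 are in Section 4, and Section 5 completes the proof of Theorem 2.

## 2 The LeadingOnes Game and Black-Box Complexities

This section interprets our results for search heuristics. The proofs do not depend on it.

**Black-Box Complexity.** A black-box algorithm learns about an objective function only by evaluating it. The *black-box complexity* of a class of functions is the least worst-case expected number of evaluations needed to reach an optimum [DJW06]. Carole's score functions form the class $\mathrm{LeadingOnes}_n$, and Paul's strategies are the black-box algorithms for this class.

**Bounded Memory.** A memory of size $\mu$ is the memory restriction of Droste, Jansen, and Wegener [DJW06]. It models a heuristic with a population of $\mu$ search points. In this language, Theorem 1 says that the $(1+1)$ memory-restricted black-box complexity of $\mathrm{LeadingOnes}_n$ is $\Theta(n^2)$, and that a second individual removes the effect of the restriction.

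**Consequences for Heuristics.** Our lower bound remains valid if Paul's rules may also depend on the number of guesses made so far and on a random string drawn in advance. It therefore covers every heuristic that keeps a single search point, with any variation operator, acceptance rule, and time-dependent schedule. Simulated annealing is one example. The quadratic bound survives even if the heuristic maintains $0.58n$ further bits, for instance to adapt its parameters.

## 3 The Game with Memory of Size Two

In this section we prove the following upper bound. The tools are used again in Section 5.

**Theorem 3.** *With a memory of size two, Paul can win with an expected number of $O(n\log\log n)$ guesses.*

We rely on the known bound for unlimited memory.

**Theorem 4** (from [AAD+19]). *Without memory restriction, the optimal worst-case expected number of guesses of a randomized strategy is $\Theta(n\log\log n)$.*

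In [AAD+19] the goal is to identify both $z$ and $\sigma$. This changes the complexity by at most $n$, since flipping the bits of $z$ one at a time reveals $\sigma$.

We first extract from Theorem 4 a procedure that advances by about $n^{1/4}$ positions and needs only a short record. We then make room for this record by not storing whether the positions of a small set have been determined. Finally, we fit the resulting strategy into two memory cells.

### 3.1 Determining One Block

Let $d:=\lceil n^{1/4}\rceil$. For $F\subseteq[n]$ and $1\le\ell\le\min\{d,|F|\}$, the *$(F,\ell)$-block game* is defined as follows. The secret is a sequence of distinct positions $p_1,\dots,p_\ell\in F$ together with bits $\beta_1,\dots,\beta_\ell$. A guess is a set $M\subseteq F$. The answer $g(M)$ is the largest $i\in[0..\ell]$ such that, for all $j\le i$, we have $p_j\in M$ if and only if $\beta_j=1$.

**Lemma 5.** *There is a $q=O(d\log\log n)$ such that, for every $(F,\ell)$-block game, there is a list of $n$ deterministic strategies with the following properties. Each makes at most $q$ guesses and then names a secret. Every secret is named correctly by at least $n/4$ of them.*

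*Proof.* We first give a randomized strategy that identifies any secret with $O(d\log\log n)$ guesses in expectation.

**Step 1: finding a set $M^*$ with $g(M^*)=\ell$.** By Theorem 4 and averaging over the coins, some deterministic strategy $\mathcal A$ for the LeadingOnes game with $2n$ positions needs $O(n\log\log n)$ guesses on average for a uniformly random secret $(z',\sigma')$. Let $\tau_h$ be the index of its first guess with score at least $h$.

The values $\mathrm E[\tau_{h+d}-\tau_h]$ for $h=0,d,\dots,(\lfloor n/d\rfloor-1)d$ sum to $O(n\log\log n)$. Hence we can fix some $h\le n$, the positions $\sigma'(1),\dots,\sigma'(h)$, and their bits, so that the conditional expectation of $\tau_{h+d}-\tau_h$ is $O(d\log\log n)$.

Paul picks a uniformly random injection $\varphi$ from $F$ into the $2n-h\ge n$ remaining positions, and independent uniform bits $\xi_i$ for $i\in F$. He runs $\mathcal A$ against an imagined secret that starts with the fixed part and continues with

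$$\sigma'(h+j)=\varphi(p_j),\qquad z'_{\varphi(p_j)}=\beta_j\oplus\xi_{p_j}\qquad(j\in[\ell]).$$

These $\ell$ entries are distributed as in a uniformly random continuation of the fixed part.

If a guess $y$ of $\mathcal A$ has score below $h$, Paul computes that score from the fixed part. Otherwise he guesses $M=\{i\in F\mid y_{\varphi(i)}\ne\xi_i\}$. If $g(M)=\ell$, he stops. If not, the score of $y$ is $h+g(M)$, and he passes it to $\mathcal A$. This takes at most $\tau_{h+\ell}-\tau_h+1$ real guesses, which is $O(d\log\log n)$ in expectation.

**Step 2: finding the positions.** We use random flips, as in [DW12]. Say that $R\subseteq F$ *hits* $j\in[\ell]$ if $g(M^*\triangle R)=j-1$. This happens exactly when $p_j\in R$ and $p_1,\dots,p_{j-1}\notin R$.

Paul plays five rounds of $\lceil3d\ln\log n\rceil$ guesses $M^*\triangle R$. Each time, $R$ contains every element of $F$ independently with probability $1/d$. One such set hits $j$ with probability at least $\frac1d(1-\frac1d)^{d-1}\ge\frac1{3d}$. So a round fails to hit $j$ with probability at most $1/\log n$.

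If all rounds hit $j$, Paul intersects the first hitting sets of the five rounds. The intersection contains $p_j$. Conditional on the answers, it contains any other given position with probability at most $d^{-5}$. Thus $p_j$ remains unidentified with probability at most $5/\log n+nd^{-5}=O(1/\log n)$.

Paul finds the unidentified $p_j$ by binary search, in increasing order of $j$. This is possible because a set $R\subseteq F\setminus\{p_1,\dots,p_{j-1}\}$ hits $j$ if and only if it contains $p_j$. The searches cost $O(d)$ guesses in expectation. Finally, $\beta_j=1$ if and only if $p_j\in M^*$.

**Step 3: fixing the coins.** Stop the strategy after $q$ guesses, where $q$ is twice our bound on the expectation. It then succeeds with probability at least $1/2$ on every secret. As in Newman's argument [New91], draw $n$ independent settings of its coins. By Hoeffding's inequality, fewer than $n/4$ of them succeed on a given secret with probability at most $e^{-n/8}$. There are at most $(2n)^d$ secrets, and $(2n)^de^{-n/8}<1$. Hence a suitable list exists. □

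We fix one such list for each $(F,\ell)$. On answers that are consistent with no secret, the strategies are extended arbitrarily, subject to the same limit of $q$ guesses.

### 3.2 Leaving Some Positions Untracked

For $M\subseteq[n]$, let $x\oplus M$ be the string $x$ with the bits in $M$ flipped. Let $P_k:=\{\sigma(1),\dots,\sigma(k)\}$, and let $z^{(k)}$ be the string that agrees with $z$ on $P_k$ and is zero elsewhere. The number of possible pairs $(P_k,z^{(k)})$ is

$$N_k:=\binom nk2^k.$$

Fix a set $D\subseteq[n]$ of *untracked* positions. Paul is *at level $k$* if he holds the base string $x=z^{(k)}$, the set $F=[n]\setminus(P_k\cup D)$, and a *control word* that includes $k$. He uses two operations:

- To *probe* $M$ is to guess $x\oplus M$, leaving $x$ unchanged.
- To *commit* $M$ is to replace $x$ by $x\oplus M$.

He will choose these operations from $D$, $F$, and the control word, without reading $x$. He starts at level $0$ with $x=0^n$, and at level $n$ he has $x=z$.

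**Lemma 6.** *Let $0\le k<k'\le n$. With a control word of $o(\sqrt n)$ bits, Paul can do the following.*

1. *He can move from level $k$ to level $k+1$ with $O(\log n)$ operations, plus at most $|D|$ further ones if $\sigma(k+1)\in D$.*
2. *He can move from level $k$ to level $k'$, using only levels in between, with an expected number of $O(n\log\log n+|D|\,d\log^2n+|D|^2)$ operations.*

*Proof.* (1) We call the following procedure a *slow step*. Paul probes $\emptyset$ to learn $f(x)$. For $M\subseteq F$, both $x$ and $x\oplus M$ have score at least $k$. Exactly one of them has score $k$ if and only if $\sigma(k+1)\in M$. So probing $F$ shows whether $\sigma(k+1)\in F$.

If it is, Paul finds $\sigma(k+1)$ by binary search, probing intersections of $F$ with intervals. He commits $\{\sigma(k+1)\}$ if $f(x)=k$, and he removes $\sigma(k+1)$ from $F$.

Otherwise $\sigma(k+1)\in D$. If $f(x)>k$, then $z^{(k+1)}=z^{(k)}$ and only the counter $k$ changes. If $f(x)=k$, he probes the singletons $\{i\}$ with $i\in D$ until the score exceeds $k$. This happens exactly for $i=\sigma(k+1)$, and he commits this singleton. In all cases $O(\log n)$ control bits suffice.

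(2) Paul splits the way to level $k'$ into at most $\lceil n/d\rceil$ blocks of at most $d$ levels. Consider a block leading from the current level, again called $k$, to level $k+\ell$. If $|F|\ge\ell$, he makes up to $\lceil3\log n\rceil$ attempts of the following kind.

He picks a uniformly random strategy from the list for the $(F,\ell)$-block game. When it guesses $M$, he probes $M$ and answers $\min\{f(x\oplus M)-k,\ell\}$. When it names $(p_j,\beta_j)_{j\le\ell}$, he sets $M:=\{p_j\mid\beta_j=1\}$ and checks with $\ell+1$ probes that

$$f(x\oplus M)\ge k+\ell\qquad\text{and}\qquad f\big(x\oplus(M\triangle\{p_j\})\big)=k+j-1\quad\text{for all }j\in[\ell].$$

If the checks pass, then $p_j=\sigma(k+j)$ for all $j$, and $x\oplus M=z^{(k+\ell)}$. He then commits $M$, removes $p_1,\dots,p_\ell$ from $F$, and the block is complete. If no attempt passes, or if $|F|<\ell$, he takes $\ell$ slow steps.

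The control word holds the index of the strategy, its at most $q$ answers, and a constant number of counters. Together with $F$, these determine every probe and commit. They take $O(q\log n)=o(\sqrt n)$ bits.

Suppose that $\sigma(k+1),\dots,\sigma(k+\ell)$ all lie outside $D$. Then the answers are those of a block game, so each attempt passes with probability at least $1/4$. All attempts fail with probability at most $1/n$. The block therefore costs $O(d\log\log n)$ operations in expectation.

At most $|D|$ blocks are not of this kind. Each of them costs $O(d\log^2n)$ operations, apart from the singleton probes in $D$. These total at most $|D|^2$ over all blocks. □

### 3.3 Proof of Theorem 3

Following Doerr and Winzen [DW14], we use one cell for real guesses and the other as a storage string, and we infer from the two cells which of them is to be updated next. They distinguish the cells by a reserved bit. In our game any bit may be needed to raise the score, so we distinguish the cells by a tournament.

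A *relative strategy* has a finite set of control states and a current string, initially $0^n$. Each control state $\gamma$ specifies a set $M(\gamma)\subseteq[n]$. In one *move*, the current string is flipped on $M(\gamma)$ and then guessed. The next control state is drawn from a distribution that depends only on $\gamma$ and the score.

**Lemma 7.** *A relative strategy with at most $2^{n-4}$ control states can be simulated with a memory of size two, using two initial guesses and at most two guesses per move.*

*Proof.* The *tag* of a string is the number written in its first three bits, taken modulo $7$. A string $y$ *beats* a string $y'$ if $\operatorname{tag}(y')-\operatorname{tag}(y)\in\{1,2,4\}$ modulo $7$. This is the classical seven-vertex tournament, cf. [Erd63].

The set $\{1,2,4\}$ is disjoint from its negative, so no two strings beat each other. Every residue is a difference of two elements of this set. Hence, for any two strings, some tag beats both.

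For a string $x$ and a control state $\gamma$, define the string $\mathtt{store}(x,\gamma)$ as follows.

- Its first three bits are chosen so that it beats both $x$ and $x\oplus M(\gamma)$.
- Its fourth bit is $x_i$ for $i=\min M(\gamma)$, or $0$ if $M(\gamma)=\emptyset$.
- Its remaining $n-4$ bits encode $\gamma$.

Paul plays according to Algorithm 1, where $\gamma_0$ is the initial control state.

> **Algorithm 1:** One round with a memory of size two
>
> 1. If the memory is empty, guess $0^n$ and keep it.
> 2. If it holds one string, guess $\mathtt{store}(0^n,\gamma_0)$ and keep both strings.
> 3. Otherwise let $y$ be the stored string that beats the other one, $x'$. Read $\gamma$ from $y$.
>    - (a) If $M(\gamma)\ne\emptyset$ and $y_4=x'_{\min M(\gamma)}$, guess $x'\oplus M(\gamma)$ and keep it in place of $x'$.
>    - (b) Otherwise draw the next control state $\gamma'$ from $\gamma$ and the stored score $f(x')$. Guess $\mathtt{store}(x',\gamma')$ and keep it in place of $y$.

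After the first two guesses, the memory always holds some $y=\mathtt{store}(x,\gamma)$ together with either $x$ or $x\oplus M(\gamma)$. In both cases $y$ beats the other string. If $M(\gamma)\neq\emptyset$, the bit $y_4$ tells the two cases apart. If $M(\gamma)=\emptyset$, they coincide. Thus (a) performs the pending flip, and (b) completes the move and restores the invariant. □

*Proof of Theorem 3.* Take $D=\{1,\dots,\lceil\sqrt n\rceil\}$. By Lemma 6(2), Paul gets from level $0$ to level $n$ with an expected number of $O(n\log\log n)$ operations. He finishes by probing $\emptyset$.

This is a relative strategy. A commit is one move. A probe is two moves with the same set, with the first score kept in the control word meanwhile. The control state consists of $F\subseteq[n]\setminus D$ and the control word. So there are at most $2^{n-|D|+o(\sqrt n)}\le2^{n-4}$ control states, and Lemma 7 applies. □

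## 4 Memory of Size One: Proof of Theorem 1

We prove the following more general lower bound.

**Theorem 8.** *There is a constant $c>0$ such that the following holds. Let $0\le S=n\log3-\Delta$ with $\Delta\ge n^{3/5}$. A strategy with $S$ bits of memory finds a uniformly random secret within $c\Delta^{5/2}n^{-1/2}$ guesses with probability at most*

$$\exp\big(-c\Delta^{5/2}n^{-3/2}\big)+2^{-\Delta/5}.$$

*This remains true if its rules may depend on the number of guesses made so far and on a random string drawn in advance.*

Like Doerr and Lengler [DL18], we consider one score level at a time and exploit that the memory is too small to describe the positions already passed. We show that each memory state permits fast progress on only few secrets. We then take a union bound over the states, in the manner of Borodin and Cook [BC82].

### 4.1 The Clearing Game

Let $X$ be a set of $\nu$ items and let $1\le k<\nu$. In the *clearing game*, the secret is a list $\omega=(b_1,\dots,b_k)$ of distinct items. Write $B:=\{b_1,\dots,b_k\}$.

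A deterministic strategy adaptively asks sets $A_1,A_2,\ldots\subseteq X$. The answer to $A_t$ is the least $j$ with $b_j\in A_t$. If there is no such $j$, the answer is "clear", and we say that the items of $A_t$ are *cleared*.

Let $X_t\supseteq B$ be the set of items not cleared by the first $t$ questions, and let $u_t:=|X_t|-k$. The *cost* of the strategy on $\omega$ is $\sum_{t\ge0}u_t$.

Each set $B$ has $k!$ orderings. The next lemma therefore says that, in effect, a strategy of cost $W$ can serve only $2^{O(\sqrt W)}$ sets, however it uses the numerical answers.

**Lemma 9.** *For every strategy and every $W\ge1$, at most $k!\,2^{7\sqrt W}$ lists have cost at most $W$.*

*Proof.* Let $\Omega$ be the set of lists of cost at most $W$. We extend each $\omega\in\Omega$ in many ways to an ordering of all of $X$. We then show that the ordering and one integer partition determine both $\omega$ and the extension.

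**Part I: extending the list.** Fix a total order on $X$. For $\omega\in\Omega$, let $T$ be the first time with $u_T=0$. Name the items outside $B$ as $y_\nu,y_{\nu-1},\dots,y_{k+1}$ in the order in which they are cleared, breaking ties by the fixed order. Then

$$X_t=B\cup\{y_m\mid k<m\le k+u_t\}.$$

For a sequence $s=(s_{k+1},\dots,s_\nu)$ with $s_m\in[m]$, we define lists $L_k,\dots,L_\nu$ by the steps of the Fisher–Yates shuffle [Dur64]. Let $L_k:=\omega$. To obtain $L_m$ from $L_{m-1}$, put $y_m$ into slot $s_m$. If $s_m<m$, move the displaced item to the new slot $m$.

Given $L_m$ and $y_m$, one can undo this step and recover both $L_{m-1}$ and $s_m$. The list $L_{k+u_t}$ is an ordering of $X_t$. Since displaced items only go to slots beyond $k$, the following holds in every $L_m$:

$$\text{if a slot } i\le k \text{ holds an item of } B, \text{ then this item is } b_i. \tag{1}$$

Call $s$ *admissible* for $\omega$ if, whenever a question $A_t$ with $t\le T$ has a numerical answer $j$, we have $s_m\ne j$ for all $k<m\le k+u_{t-1}$. In that case $b_j$ occupies slot $j$ of $L_{k+u_{t-1}}$.

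**Part II: counting admissible sequences.** Let $j_1,\dots,j_r$ be the distinct numerical answers up to time $T$, in order of first appearance. Note that $r\le k$. If $j_h$ first appears at time $t$, put $w_h:=u_{t-1}$. Then $w_1\ge\dots\ge w_r$ and $\sum_hw_h\le W$.

Admissibility means that $s_m\ne j_h$ whenever $m\le k+w_h$. If this excludes $\rho$ values of $s_m$, they are $j_1,\dots,j_\rho$, and the allowed fraction of values is

$$\frac{m-\rho}{m}=\prod_{h\le\rho}\frac{m-h}{m-h+1}.$$

So the fraction of admissible sequences is

$$\prod_{h=1}^r\ \prod_{m=k+1}^{k+w_h}\frac{m-h}{m-h+1}=\prod_{h=1}^r\Big(1+\frac{w_h}{k+1-h}\Big)^{-1}.$$

For $a\ge1$ and $w\ge0$ we have $1+w/a\le(1+w/\sqrt W)\max\{1,\sqrt W/a\}$. The numbers $k+1-h$ are distinct positive integers. Hence

$$\prod_{h=1}^r\Big(1+\frac{w_h}{k+1-h}\Big)\le\exp\Big(\frac{\sum_h w_h}{\sqrt W}\Big)\cdot\frac{\sqrt W^{\lfloor\sqrt W\rfloor}}{\lfloor\sqrt W\rfloor!}\le e^{2\sqrt W}.$$

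There are $\nu!/k!$ sequences in all. Each $\omega\in\Omega$ thus has at least $e^{-2\sqrt W}\nu!/k!$ admissible ones.

**Part III: encoding.** Let $s$ be admissible for $\omega$. We replay the game and *mark* items. Initially no item is marked. At time $t\le T$ we inspect the list $L:=L_{k+u_{t-1}}$.

- If the answer is "clear", we mark all items of $A_t$ that occur in $L$.
- If the answer is $j$, we mark all items of $A_t$ in the slots of $L$ before slot $j$.

No item of $B$ is ever marked. In the second case this follows from (1), since $b_1,\dots,b_{j-1}\notin A_t$.

Let $u'_t$ be the number of items outside $B$ that are unmarked after time $t$, with $u'_t:=0$ for $t>T$. Every cleared item is marked, so $u'_t\le u_t$. Thus $(u'_t)_{t\ge0}$ is a non-increasing sequence of non-negative integers with sum at most $W$.

We claim that $L_\nu$ and $(u'_t)_{t\ge0}$ determine $(\omega,s)$. Suppose that we have recovered the first $t-1$ answers, the list $L=L_{k+u_{t-1}}$, and the marks made so far. The strategy then gives us $A_t$. Go through the unmarked items of $A_t$ in $L$ in slot order. The first $u'_{t-1}-u'_t$ of them are exactly those marked at time $t$. There are two possibilities for what follows.

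- If the answer is $j$, a further item follows. By admissibility it is $b_j$, and it sits in slot $j$.
- If the answer is "clear", no further item follows.

So we recover the answer and the new marks. If the answer is numerical, the list stays the same. If it is "clear", the items of $A_t$ in $L$, taken in the fixed order, are $y_m$ for $m=k+u_{t-1},\dots,k+u_t+1$. Undoing their insertions gives the corresponding $s_m$ and the list $L_{k+u_t}$. When the list has length $k$, it equals $\omega$, and all of $s$ is known. This proves the claim.

**Part IV: counting codes.** We use the standard generating function estimate for partitions. For $\lambda>0$, the number of non-increasing sequences of non-negative integers with sum at most $W$ is at most

$$e^{\lambda W}\prod_{i\ge1}\frac1{1-e^{-\lambda i}}=\exp\Big(\lambda W+\sum_{j\ge1}\frac1{j(e^{\lambda j}-1)}\Big)\le\exp\Big(\lambda W+\frac{\pi^2}{6\lambda}\Big).$$

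Take $\lambda=1/\sqrt W$. There are $\nu!$ possible lists $L_\nu$, so Parts II and III give

$$|\Omega|\cdot e^{-2\sqrt W}\,\frac{\nu!}{k!}\le\nu!\,e^{(1+\pi^2/6)\sqrt W}.$$

The lemma follows because $3+\pi^2/6<7\ln2$. □

### 4.2 The Lower Bound

*Proof of Theorem 8.* We condition on all of Paul's coins. His rules are then deterministic functions of the time, the memory state, and the score received. We extend them arbitrarily so that he keeps guessing forever, whatever the scores.

**Literals.** Let $X:=[n]\times\{0,1\}$, and call its elements *literals*. Identify a guess $x$ with the set $\{(i,x_i)\mid i\in[n]\}$. Define

$$b_j:=(\sigma(j),1-z_{\sigma(j)}),\qquad\omega_k:=(b_1,\dots,b_k).$$

The score of $x\ne z$ is one less than the least $j$ with $b_j\in x$. The list $\omega_k$ is uniformly distributed over $k!N_k$ possibilities.

Let $\tau_k$ be the index of the first guess with score at least $k$, or $\infty$ if there is none. The list $\omega_k$ determines $\tau_k$ and, if $\tau_k$ is finite, the memory state from which this guess is made.

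**The critical levels.** Let $K$ be the set of integers $k$ with $|k-2n/3|\le\sqrt{n\Delta}/4$. Since $\Delta\le n\log3$, we have $K\subseteq[n-1]$. Also $|K|\ge\sqrt{n\Delta}/3$.

The ratio $N_k/3^n$ is the probability that a binomial variable with parameters $n$ and $2/3$ equals $k$. This probability is at least $\frac1{n+1}\exp(-n\,\mathrm{KL}(\frac kn\,\|\,\frac23))$, and $\mathrm{KL}(a\,\|\,\frac23)\le\frac92(a-\frac23)^2$. For $k\in K$ we obtain

$$N_k\ge\frac{3^ne^{-9\Delta/32}}{n+1}\ge\frac{3^n\,2^{-\Delta/2}}{n+1}. \tag{2}$$

Set $W:=(\Delta/28)^2$. Since $\Delta\ge n^{3/5}$, we have $W\ge4n$.

**Few lists allow fast progress.** Fix $k\in K$. For each time $t\le n^2$ and each memory state $v$, define a strategy $\Sigma_{t,v}$ for the clearing game with $k$ secret items in $X$. It simulates $2n$ guesses of Paul, starting at time $t$ in state $v$. An answer $j$ is passed to him as the score $j-1$, and "clear" as the score $k$. Afterwards it asks the $2n$ singletons, and from then on the empty set.

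We have $u_0\le2n$ and $u_{4n}=0$, and the $u_i$ are non-increasing. So the cost of $\Sigma_{t,v}$ is at most

$$2n+2\sum_{i=1}^{2n}u_i. \tag{3}$$

Call $\omega_k$ *exceptional* if some $\Sigma_{t,v}$ has cost at most $W$ on it. By Lemma 9 and (2),

$$\Pr[\omega_k\text{ is exceptional}]\le\frac{n^2\,2^S\,2^{7\sqrt W}}{N_k}\le n^2(n+1)\,2^{-\Delta/4}. \tag{4}$$

**The time spent on one level.** Condition on a non-exceptional $\omega_k$ with $\tau_k\le n^2$. Let $v$ be the state from which guess number $\tau_k$ is made, and consider the run of $\Sigma_{\tau_k,v}$ on $\omega_k$. It coincides with Paul's real run until he makes a guess with score above $k$.

The first question is answered "clear". It therefore clears the literals $(i,z_i)$ for all $i\in P_k$. So for $i\ge1$, the $u_i$ uncleared literals outside $\{b_1,\dots,b_k\}$ all belong to positions outside $P_k$.

A guess with score at least $k$ has score above $k$ exactly when it contains the literal $(\sigma(k+1),z_{\sigma(k+1)})$. Given $\omega_k$, this literal is uniform among the $2(n-k)$ literals of the positions outside $P_k$. Hence, for $1\le i\le2n$, the event $\tau_{k+1}-\tau_k\ge i$ says that this literal is uncleared after $i$ questions, and

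$$\Pr[\tau_{k+1}-\tau_k\ge i\mid\omega_k]=\frac{u_i}{2(n-k)}.$$

The cost of $\Sigma_{\tau_k,v}$ exceeds $W$. Summing over $i$ and using (3), we get

$$\mathrm E\big[\min\{\tau_{k+1}-\tau_k,2n\}\mid\omega_k\big]\ge\frac1{2n}\sum_{i=1}^{2n}u_i\ge\frac{W-2n}{4n}\ge\frac W{8n}. \tag{5}$$

**Adding up the levels.** For $k\in K$, let $Z_k:=\min\{\tau_{k+1}-\tau_k,2n\}/(2n)$ if $\omega_k$ is non-exceptional and $\tau_k\le n^2$. Let $Z_k:=1$ otherwise. Then $Z_k\in[0,1]$ is a function of $\omega_{k+1}$.

Put $\varepsilon:=W/(16n^2)\le1$. By (5), $\mathrm E[Z_k\mid\omega_k]\ge\varepsilon$. Since $e^{-y}\le1-y/2$ on $[0,1]$, it follows that $\mathrm E[e^{-Z_k}\mid\omega_k]\le e^{-\varepsilon/2}$. Conditioning successively on the lists $\omega_k$ and applying Markov's inequality gives

$$\Pr\Big[\sum_{k\in K}Z_k\le\varepsilon|K|/4\Big]\le e^{\varepsilon|K|/4}\,e^{-\varepsilon|K|/2}=e^{-\varepsilon|K|/4}.$$

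Let $T_0:=\varepsilon n|K|/2\le n^2$. Suppose that Paul wins within $T_0$ guesses and that no $\omega_k$ with $k\in K$ is exceptional. Then $\sum_{k\in K}Z_k\le T_0/(2n)=\varepsilon|K|/4$. Together with (4), this shows that he wins within $T_0$ guesses with probability at most

$$e^{-\varepsilon|K|/4}+n^3(n+1)\,2^{-\Delta/4}\le e^{-\varepsilon|K|/4}+2^{-\Delta/5}.$$

Since $\varepsilon|K|=\Omega(\Delta^{5/2}n^{-3/2})$, the theorem follows by averaging over the coins. □

*Proof of Theorem 1.* A memory of size one fits into $n+\log(n+2)$ bits, so Theorem 8 applies with $\Delta\ge n/2$. It gives the probability bound, and hence the lower bound $\Omega(n^2)$ on the expectation.

For the upper bound, Paul flips one uniformly random bit of his stored string and keeps the result if the score increases. Each guess is an improvement with probability $1/n$. So he needs at most $n^2+1$ guesses in expectation.

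The statement for $\mu\ge2$ follows from Theorems 3 and 4. □

## 5 Memory of $S$ Bits: Proof of Theorem 2

It remains to match Theorem 8. Paul does so by leaving $\Theta(\Delta)$ positions untracked, but only while he passes the levels near $2n/3$.

*Proof of Theorem 2.* **Lower bound.** Theorem 4 gives $\Omega(n\log\log n)$. This suffices if $\Delta<n^{3/5}$, because then $\Delta^{5/2}/\sqrt n<n$. If $\Delta\ge n^{3/5}$, the probability in Theorem 8 is at most $e^{-c}+o(1)$. So the expected number of guesses is also $\Omega(\Delta^{5/2}/\sqrt n)$.

**Upper bound.** If $\Delta>n/16$, the size-one strategy from Theorem 1 fits into the memory and needs $O(n^2)=O(\Delta^{5/2}/\sqrt n)$ guesses. If $\Delta<n^{3/5}$, we may raise $\Delta$ to $n^{3/5}$. This reduces the memory and does not change the order of the claimed bound. We may thus assume $n^{3/5}\le\Delta\le n/16$. Let

$$k_1:=\lfloor2n/3-\sqrt{n\Delta}\rfloor,\qquad k_2:=\lceil2n/3+\sqrt{n\Delta}\rceil.$$

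Paul follows Algorithm 2, in the notation of Section 3.2.

> **Algorithm 2:** A strategy with $n\log3-\Delta$ bits of memory
>
> 1. With $D=\emptyset$, move from level $0$ to level $k_1$ by Lemma 6(2).
> 2. Choose as $D$ a uniformly random cyclic interval of $\lceil4\Delta\rceil$ positions, and remove its elements from $F$. Move to level $k_2$ by slow steps.
> 3. For each $i\in D$ in turn, probe $\{i\}$ and add $i$ to $F$ if the score is at least $k_2$. Then set $D=\emptyset$.
> 4. Move to level $n$ by Lemma 6(2), and guess $x$.

Phase 3 is correct because $z^{(k_2)}\oplus\{i\}$ has score at least $k_2$ exactly when $i\notin P_{k_2}$.

*Memory.* Paul's state consists of $x$, $F$, and a control word of $o(\sqrt n)$ bits. The control word now also records the phase and the starting point of $D$. Commits need no guess and are part of the state updates. We count the possible pairs $(x,F)$ for a fixed control word.

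In phases 1, 3, and 4, the pair is determined by $(P_k,z^{(k)})$, where $k\le k_1$ or $k\ge k_2$. By Hoeffding's inequality, the number of possibilities is at most $N_k\le3^ne^{-2\Delta}$.

In phase 2, we have $x_i=0$ for all $i\in F$, and $F$ is disjoint from $D$. So each position outside $D$ has three possibilities and each position in $D$ has two. This gives at most $3^n(2/3)^{4\Delta}\le3^n2^{-2\Delta}$ pairs.

The total number of states is therefore at most $3^n2^{-2\Delta+o(\sqrt n)}\le3^n2^{-\Delta}\le2^S$.

*Guesses.* Phases 1 and 4 take $O(n\log\log n)$ guesses in expectation, and phase 3 takes at most $n$. In phase 2, each position $\sigma(k+1)$ lies in $D$ with probability $|D|/n$. By Lemma 6(1), the expected number of guesses in this phase is

$$(k_2-k_1)\cdot O\Big(\log n+\frac{|D|^2}n\Big)=O\Big(\sqrt{n\Delta}\cdot\frac{\Delta^2}n\Big)=O\Big(\frac{\Delta^{5/2}}{\sqrt n}\Big),$$

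where we used $\Delta^2/n\ge n^{1/5}\ge\log n$. □
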